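# Completeness of weighted limits of quasi-categories from a single extension lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riehl and Verity proved that quasi-categories with limits or colimits of a given shape, and the functors preserving them, are closed under weighted limits with projective cofibrant weights. We give a short proof. An extension lemma shows that both the existence and the universal property of limit cones are expressed by trivial fibrations that are natural in limit-preserving functors. A projective cofibrant weight lifts against these, and the theorem follows. The same lemma shows that the forgetful functor of a homotopy coherent monad creates limits, whether or not the monad preserves them.

## 1. Introduction

Write $\mathrm{qCat}$ for the simplicial category whose objects are quasi-categories and whose hom-spaces are the exponentials $A^C$. Call a simplicial subset *full* if it contains every simplex all of whose vertices it contains. For a simplicial set $X$, the quasi-categories that have all limits of shape $X$ form a simplicial subcategory $\mathrm{qCat}_X$. Its hom-space $[C,A]_X\subset A^C$ is the full simplicial subset on the functors that preserve those limits.

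This note gives a new proof of the following result.

**1.1. Theorem** (Riehl–Verity [RV3, Theorem 1.1]). *For every simplicial set $X$, all weighted limits with projective cofibrant weights exist in $\mathrm{qCat}_X$, and the inclusion $\mathrm{qCat}_X\hookrightarrow\mathrm{qCat}$ preserves them. The same is true of the subcategory defined by colimits of shape $X$.*

The theorem covers functor and comma quasi-categories, Bousfield–Kan homotopy limits, and quasi-categories of algebras. The original proof breaks the weight into cells and treats products, pullbacks, towers, idempotents and cotensors in turn. Here the weight is left intact, and only its lifting property is used.

The proof rests on one combinatorial lemma, which is proved in full. Apart from elementary properties of joins, slices and terminal objects, we quote only the three facts about anodyne maps listed in 2.3. We need no model structure, isofibrations, comma objects or straightening. In §5 the same lemma yields the other principal result of [RV3], on limits of algebras.

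### Cones and limit cones

We use Joyal's definition of limit [J, §4]. The equivalent 2-categorical formulation used in [RV3] is discussed in 4.5.

**1.2. Definition.** A vertex of a quasi-category is *terminal* if, for $n\ge1$, every map from $\partial\Delta^n$ that sends $n$ to this vertex extends over $\Delta^n$.

Given a diagram $d\colon X\to A$ in a quasi-category, the *slice* $A_{/d}$ is the quasi-category for which maps $Y\to A_{/d}$ are maps $Y\star X\to A$ extending $d$. Its vertices are the *cones* over $d$, and its terminal vertices are the *limit cones*. A functor *preserves* limits of shape $X$ if it carries limit cones of that shape to limit cones.

For a map defined on $\Delta^n\star X$, or on $\partial\Delta^n\star X$ with $n\geq1$, we call the restriction to $\{n\}\star X$ its *last cone*.

**1.3. Observation.**

(a) By adjunction, $\lambda$ is a limit cone if and only if, for all $n\ge1$, every map $\partial\Delta^n\star X\to A$ with last cone $\lambda$ extends over $\Delta^n\star X$.

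(b) A functor that preserves one limit cone over $d$ preserves them all. Indeed, it induces a functor on slices, any two terminal objects are isomorphic, and an object isomorphic to a terminal object is terminal.

### Plan of the proof

Everything is expressed in terms of the restriction maps
$$r_n\colon A^{\Delta^n\star X}\longrightarrow A^{\partial\Delta^n\star X},\qquad n\ge0 .$$
There are two steps, carried out in §3 and §4.

(I) If $A$ has limits of shape $X$, each $r_n$ becomes a trivial fibration once last cones are required to be limit cones.

(II) The weight lifts against these trivial fibrations. The case $n=0$ constructs a cone in the weighted limit, and the cases $n\ge1$ prove its universal property.

Several other treatments exist. In [RV3], the five basic limit types are handled for terminal objects and for absolute lifting diagrams, the two being linked through comma quasi-categories. The version in [RV4, §6.3] holds in any $\infty$-cosmos and passes through an auxiliary $\infty$-cosmos of isofibrations with adjoint sections. Ko [Ko] extends that approach to functors that need not preserve limits. Lurie treats homotopy pullbacks in [HTT, 5.4.5.5]. He treats conical limits of $\infty$-categories in [Ker, Tags 06B4–06B6], by identifying the limit with the cocartesian sections of a fibration. Our argument is specific to quasi-categories.

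We borrow the following ideas. The pattern of constructing a pointwise limit and then showing that it is a limit is that of [RV3, §3]. The filling of a prism at a terminal vertex, which ends the proof of Lemma 3.1, appears in [RV3, §5]. The case $n=0$ of step (I) is known; compare [Ker, Tag 02XD] and [HTT, 4.3.2.15]. That cofibrant weights respect pointwise trivial fibrations is standard; see [G]. What we add is a uniform treatment of all $n\geq0$, so that the universal property passes to the weighted limit by the same lifting argument as existence.

## 2. Weighted limits and lifting

**2.1. Recall** (weighted limits). Let $\mathbf A$ be a small simplicial category, and let $W,D\colon\mathbf A\to\mathrm{sSet}$ be simplicial functors. The weighted limit $\{W,D\}$ is characterised by a bijection, natural in the simplicial set $Y$, between
$$\text{maps } g\colon Y\to\{W,D\}\qquad\text{and}\qquad\text{simplicial natural transformations } W\to D^Y .$$
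We call corresponding maps *transposes*. Each vertex $w$ of each $Wa$ determines a *projection* $\pi_w\colon\{W,D\}\to Da$, and the transpose of $g$ sends $w$ to $\pi_wg$.

**2.2. Recall** (projective cofibrant weights). A *trivial fibration* is a simplicial map with the right lifting property against $\partial\Delta^m\hookrightarrow\Delta^m$ for all $m\ge0$. The weight $W$ is *projective cofibrant* if every simplicial natural transformation $W\to B$ lifts along every $E\to B$ whose components are trivial fibrations. By the Yoneda lemma and the small object argument, these weights are the retracts of complexes built from the cells $\partial\Delta^m\times\mathbf A(a,-)\hookrightarrow\Delta^m\times\mathbf A(a,-)$, as in [RV3].

**2.3. Recall** (anodyne maps). The *inner anodyne* and *left anodyne* maps are the weakly saturated classes generated by the horns $\Lambda^n_k\subset\Delta^n$ with $0<k<n$ and with $0\le k<n$, respectively. Maps into a quasi-category extend along inner anodyne maps. For inclusions $K'\subset K$ and $S'\subset S$, the following facts are due to Joyal.

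(a) If $S'\subset S$ is inner anodyne, so is $(K'\times S)\cup(K\times S')\subset K\times S$ [HTT, 2.3.2.4].

(b) If $S'\subset S$ is left anodyne, so is $S'\times K\subset S\times K$ [HTT, 2.1.2.7].

(c) If $S'\subset S$ is left anodyne, then $(K'\star S)\cup(K\star S')\subset K\star S$ is inner anodyne [HTT, 2.1.2.3].

The following known fact [RV2, §5] illustrates the method.

**2.4. Proposition.** *If $W$ is projective cofibrant and each $Da$ is a quasi-category, then $\{W,D\}$ is a quasi-category.*

*Proof.* An inner horn $\Lambda^n_k\to\{W,D\}$ transposes to $W\to D^{\Lambda^n_k}$. The components of $D^{\Delta^n}\to D^{\Lambda^n_k}$ are trivial fibrations by 2.3(a), so there is a lift $W\to D^{\Delta^n}$. Its transpose fills the horn. ∎

## 3. Limit cones via trivial fibrations

Write $\Delta^{[i,j]}$ for the face of $\Delta^m$ with vertices $i,\dots,j$. The *boundary* $\partial K$ of a product $K$ of two simplices consists of those simplices that fail to surject onto at least one of the factors. The next proof adapts the familiar triangulation of $\Delta^m\times\Delta^1$, with the interval replaced by a join.

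**3.1. Lemma.** *Let $A$ be a quasi-category, and let $m,n\ge0$ be not both zero. Put*
$$P=\Delta^m\times(\Delta^n\star X),\qquad Q=\bigl(\partial\Delta^m\times(\Delta^n\star X)\bigr)\cup\bigl(\Delta^m\times(\partial\Delta^n\star X)\bigr).$$
*A map $Q\to A$ extends over $P$ if its restriction to $\{m\}\times(\{n\}\star X)$ is a limit cone.*

*Proof.* Cut each simplex of $P$ into the front face $\sigma$ lying over $\Delta^n$ and the back face $\tau$ lying over $X$. One of the two may be empty. This identifies $P$ with the simplicial subset of $(\Delta^m\times\Delta^n)\star(\Delta^m\times X)$ consisting of the pairs $(\sigma,\tau)$ in which no $\Delta^m$-coordinate of $\sigma$ exceeds a $\Delta^m$-coordinate of $\tau$. Thus $P=P_0\cup\dots\cup P_m$, where
$$P_i=K_i\star S_i,\qquad K_i=\Delta^{[0,i]}\times\Delta^n,\qquad S_i=\Delta^{[i,m]}\times X .$$
We extend over $P_0,\dots,P_m$ in that order. On reaching $P_i$, the map is already defined on
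$$R_i=P_i\cap(Q\cup P_0\cup\dots\cup P_{i-1}).$$

A simplex $(\sigma,\tau)$ of $P_i$ lies outside $Q$ exactly when $\sigma$ surjects onto $\Delta^n$ and each of $0,\dots,m$ occurs as a $\Delta^m$-coordinate of $\sigma$ or $\tau$. In that case $\sigma$ is nonempty, and the simplex lies in no earlier $P_j$ exactly when $i$ occurs in $\sigma$. So $(\sigma,\tau)$ lies outside $R_i$ if and only if both of the following hold:

- $\sigma$ surjects onto both factors of $K_i$;
- each of $i+1,\dots,m$ occurs as a $\Delta^m$-coordinate of $\tau$.

Suppose that $i<m$. The simplices of $\Delta^{[i,m]}$ that omit one of $i+1,\dots,m$ form a horn $\Lambda\cong\Lambda^{m-i}_0$. Therefore
$$R_i=(\partial K_i\star S_i)\cup\bigl(K_i\star(\Lambda\times X)\bigr).$$
By 2.3(b) and (c), the inclusion $R_i\subset P_i$ is inner anodyne, so the extension exists.

Suppose that $i=m$. The second condition is now vacuous, and $R_m\subset P_m$ is the inclusion $\partial K_m\star X\subset K_m\star X$. Let $d$ be the given diagram on $\{m\}\times X$. We must extend a map $\partial K_m\to A_{/d}$ over $K_m=\Delta^m\times\Delta^n$, and by hypothesis this map sends $(m,n)$ to a terminal vertex. Every nondegenerate simplex of $K_m$ outside $\partial K_m$ surjects onto both factors, so it has positive dimension and ends at $(m,n)$. Terminality lets us fill these simplices one at a time, in order of increasing dimension. ∎

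**3.2. Definition.** For a quasi-category $A$, let
$$E_nA\subset A^{\Delta^n\star X}\quad(n\ge0),\qquad B_nA\subset A^{\partial\Delta^n\star X}\quad(n\ge1)$$
be the full simplicial subsets on the maps whose last cone is a limit cone. Put $B_0A=A^{\partial\Delta^0\star X}=A^X$.

**3.3. Corollary.** *If $A$ has all limits of shape $X$, then $r_n\colon E_nA\to B_nA$ is a trivial fibration for every $n\ge0$.*

*Proof.* Consider a lifting problem against $\partial\Delta^m\hookrightarrow\Delta^m$. If $m=n=0$, it asks for a limit cone over a given diagram, and one exists by hypothesis.

Otherwise it transposes to a map $Q\to A$ as in Lemma 3.1. For each $0\le i\le m$, the subset $\{i\}\times(\{n\}\star X)$ lies in $Q$, and the map restricts to a limit cone on it. Taking $i=m$, the lemma supplies an extension $P\to A$. Taking all $i$, we see that its transpose $\Delta^m\to A^{\Delta^n\star X}$ lands in $E_nA$. ∎

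## 4. Limit cones in a weighted limit

Fix a simplicial functor $D\colon\mathbf A\to\mathrm{qCat}_X$ and a projective cofibrant weight $W$. Let $L$ be the quasi-category $\{W,D\}$. Call a cone $\lambda\colon\Delta^0\star X\to L$ a *pointwise limit cone* if every $\pi_w\lambda$ is a limit cone.

**4.1. Observation** (naturality). The subsets $E_n(Da)$ form a simplicial subfunctor $E_nD$ of $D^{\Delta^n\star X}$. Since they are full, it suffices to check on vertices that the action of $\mathbf A(a,b)$ carries $E_n(Da)$ into $E_n(Db)$. This holds because $Df$ preserves limit cones for each vertex $f$ of $\mathbf A(a,b)$. In the same way we obtain a subfunctor $B_nD$ of $D^{\partial\Delta^n\star X}$.

By Corollary 3.3, the components of $r_n\colon E_nD\to B_nD$ are trivial fibrations. Hence *every simplicial natural transformation $W\to B_nD$ lifts to $E_nD$.*

**4.2. Proposition.** *Every diagram $d\colon X\to L$ has a limit, and the limit cones over $d$ are exactly the pointwise limit cones.*

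*Proof.* The transpose $W\to D^X=B_0D$ of $d$ lifts to $E_0D$. Transposing back gives a pointwise limit cone over $d$.

Now let $\lambda$ be any pointwise limit cone, let $n\ge1$, and let $g\colon\partial\Delta^n\star X\to L$ have last cone $\lambda$. The transpose of $g$ sends a vertex $w$ to $\pi_wg$, whose last cone is the limit cone $\pi_w\lambda$. By fullness, the transpose factors through $B_nD$, and so it lifts to $E_nD$. The lift transposes to an extension of $g$ over $\Delta^n\star X$. Thus $\lambda$ is a limit cone, by 1.3(a).

We have found a limit cone over $d$ that every $\pi_w$ preserves. By 1.3(b), every limit cone over $d$ is therefore pointwise. ∎

*Proof of Theorem 1.1.* Proposition 4.2 shows that $L$ lies in $\mathrm{qCat}_X$. It also shows, for $C$ in $\mathrm{qCat}_X$, that a functor $f\colon C\to L$ preserves limits of shape $X$ if and only if every $\pi_wf$ does. Since the hom-spaces of $\mathrm{qCat}_X$ are full in those of $\mathrm{qCat}$, the natural isomorphism $L^C\cong\{W,D^C\}$ restricts to
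$$[C,L]_X\;\cong\;\{W,[C,D-]_X\}.$$
So $L$, with the same weighted cone, is also the $W$-weighted limit of $D$ in $\mathrm{qCat}_X$.

For colimits, replace each of the simplicial sets $X$, $\mathbf A(a,b)$, $Wa$ and $Da$ by its opposite. This preserves trivial fibrations, and hence projective cofibrancy. It replaces $L$ by $L^{\mathrm{op}}$ and exchanges colimit cones with limit cones. ∎

### Stable quasi-categories

The description of limit cones also recovers the application given in [RV3, §4].

**4.3. Corollary.** *Stable quasi-categories and exact functors are closed in $\mathrm{qCat}$ under limits with projective cofibrant weights.*

*Proof.* By Proposition 4.2 and its dual, the weighted limit has finite limits and colimits, and the projections preserve and jointly reflect them. So an object is terminal exactly when it is initial, and a square is a pullback exactly when it is a pushout, because this is true in each $Da$. Likewise, a functor into the weighted limit is exact if and only if its projections are. ∎

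### The formulation by absolute liftings

For completeness, we check that the subcategory $\mathrm{qCat}_X$ is the one defined 2-categorically in [RV3]. Nothing above depends on this comparison.

**4.4. Recall.** A *2-cell* between maps $Y\to A$ is an arrow in the homotopy category of $A^Y$. Let $c\colon A\to A^X$ be the constant diagram functor, and take maps $\ell\colon K\to A$ and $k\colon K\to A^X$. A 2-cell $\theta\colon c\ell\Rightarrow k$ is an *absolute right lifting* of $k$ if, for all $y\colon Y\to K$ and $b\colon Y\to A$, pasting with $\theta$ is a bijection from 2-cells $b\Rightarrow\ell y$ to 2-cells $cb\Rightarrow ky$.

A family of cones $\lambda\colon K\to A^{\Delta^0\star X}$ determines a 2-cell $\hat\lambda\colon c\ell\Rightarrow k$ by restriction along the canonical map $\Delta^1\times X\to\Delta^0\star X$. For a single diagram, the two definitions of limit agree [RV1, §5.2]. That is, a diagram has a limit cone exactly when it has an absolute right lifting, and a cone $\lambda$ is a limit cone exactly when $\hat\lambda$ is such a lifting.

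**4.5. Remark.** In [RV3], $A$ is said to have limits of shape $X$ when the identity of $A^X$ has an absolute right lifting. A functor is said to preserve them when it carries this lifting to an absolute right lifting. If such a lifting exists, restricting it to vertices shows that every diagram has a limit cone.

Conversely, suppose that every diagram $X\to A$ has a limit cone. We claim that a family $\lambda$ consists of limit cones if and only if $\hat\lambda$ is an absolute right lifting. The "if" direction is again restriction to vertices. For the other direction, take $y\colon Y\to K$. Proposition 4.2, with $\mathbf A$ terminal and $W=Y$, shows that $\lambda y$ is a limit cone in $A^Y$. The single-diagram comparison in $A^Y$ then gives the required bijection for each $b$.

By Corollary 3.3, the map $E_0A\to A^X$ has a section $s$, and by the claim $\hat s$ is an absolute right lifting of the identity. For a functor $f\colon A\to A'$ between two such quasi-categories, apply the claim to the family $fs$. Together with 1.3(b), this shows that the two notions of preservation agree.

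## 5. Limits of algebras

Lemma 3.1 constrains only the cone at the last vertex of $\Delta^m$. This allows us to dispense with the preservation hypothesis for the weight that defines algebras.

**5.1. Recall** (algebras [RV2], [RV3, §5]). Let $M$ be the nerve of the category of finite ordinals, a simplicial monoid under the ordinal sum $\oplus$. A *homotopy coherent monad* on a quasi-category $A$ is a left action of $M$ on $A$.

Let $W_-$ be the nerve of the category of nonempty finite ordinals and order-preserving maps that preserve the top element, with $M$ acting on the left by $\oplus$. The quasi-category of algebras is $A[t]=\{W_-,A\}$. Thus maps $Y\to A[t]$ are equivariant maps $W_-\to A^Y$. The forgetful functor $u^t\colon A[t]\to A$ is the projection at the one-element ordinal $[0]$.

**5.2. Theorem** (Riehl–Verity [RV3, §5]). *For any homotopy coherent monad on $A$, the functor $u^t$ creates limits. That is, if $d\colon X\to A[t]$ is a diagram such that $u^td$ has a limit, then every limit cone over $u^td$ lifts to a cone over $d$, and a cone over $d$ is a limit cone if and only if its image is.*

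We need the cell structure of $W_-$. Both this structure and the importance of its last vertices were found by Riehl and Verity. We include a direct verification.

**5.3. Lemma.** *The weight $W_-$ is obtained from the free $M$-object on the vertex $[0]$ by successively attaching cells $M\times\partial\Delta^m\hookrightarrow M\times\Delta^m$ with $m\ge1$, whose generating simplices all have last vertex $[0]$.*

*Proof.* A simplex of $W_-$ is a chain $s_0\to\dots\to s_k$ of ordinals. Split each $s_j$ into the preimage of the top element of $s_k$, which is a nonempty final segment, and its complement. This expresses the chain uniquely as $\mu\oplus\rho$, where $\mu$ is a simplex of $M$ and $\rho$ ends at $[0]$. Degeneracy operators preserve last vertices. So, by the Eilenberg–Zilber lemma, every simplex is uniquely of the form $\mu\oplus(\sigma\cdot\epsilon)$, where $\sigma$ is nondegenerate and ends at $[0]$, and $\epsilon$ is a surjective simplicial operator.

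Let $W^{(m)}$ be the image of the action map $M\times\mathrm{sk}_mW_-\to W_-$. It consists of the simplices for which $\dim\sigma\le m$. In particular, $W^{(0)}$ is free on $[0]$. Each $\sigma$ of dimension $m\ge1$ defines an equivariant map $M\times\Delta^m\to W^{(m)}$ that carries $M\times\partial\Delta^m$ into $W^{(m-1)}$. By uniqueness, these maps together send the remaining simplices $(\mu,\epsilon)$ bijectively onto the complement of $W^{(m-1)}$ in $W^{(m)}$. Hence $W^{(m)}$ is the required pushout. ∎

*Proof of Theorem 5.2.* Let $n\ge0$ and $g\colon\partial\Delta^n\star X\to A[t]$. Suppose that $h\colon\Delta^n\star X\to A$ extends $u^tg$ and that its last cone is a limit cone. We claim that $g$ has an extension over $\Delta^n\star X$ that lifts $h$.

After transposing, we need an equivariant lift of $W_-\to A^{\partial\Delta^n\star X}$ along $r_n$ that sends $[0]$ to $h$. This condition defines the lift on $W^{(0)}$. Each cell of Lemma 5.3 then poses a lifting problem of $\partial\Delta^m\hookrightarrow\Delta^m$ against $r_n$, with $m\geq1$, in which the vertex $m$ is sent to $h$. Lemma 3.1 solves each of these problems, which proves the claim.

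The case $n=0$ lifts any limit cone over $u^td$ to a cone over $d$. Next, let $\lambda$ be any cone over $d$ such that $u^t\lambda$ is a limit cone, and let $g$ have last cone $\lambda$, with $n\ge1$. By 1.3(a), $u^tg$ has an extension $h$, so $g$ extends by the claim. Thus $\lambda$ is a limit cone. Finally, $u^t$ preserves one limit cone over $d$, so it preserves all of them by 1.3(b). ∎
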